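\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{tabularx}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\Pp}{\mathbb P}
\newcommand{\bi}{\mathbf i}
\newcommand{\bp}{\mathbf p}
\newcommand{\proofstep}[2]{\par\medskip\noindent\textbf{Step #1: #2.}}

\begin{document}

\title[A short proof of sharp summability]
{A Short Proof of the Sharp Summability Theorems in Prescribed
Combinatorial Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

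\begin{abstract}
Barbosa, Pellegrino, Raposo and Teixeira answered four questions of Bayart.
They showed that, for $m\ge2$ and $1\le d\le m$,
\[
 \mathrm{prod}(m,d)=\min\Bigl\{\frac md,\,m-\lceil d\rceil+1\Bigr\},
 \qquad
 \gamma_{\mathrm{mult}}(m,d)=\min\Bigl\{\frac{2m}{d+1},\,m-\lceil d\rceil+1\Bigr\},
\]
and that one support of exact dimension $d$ is extremal for all the
Hardy--Littlewood inequalities with $\sum_j1/p_j<1$. We give a short
elementary proof of all three theorems. It uses one random set and one choice
of signs at each scale. The main step is to count the points in a box $A$ after
replacing each side with more than $|A|^{1/(m-\lceil d\rceil+1)}$ elements by
the whole index set.
\end{abstract}

\maketitle

\section{Introduction}

A coefficient inequality bounds an $\ell_s$ norm of the coefficients of a
multilinear form by its operator norm. Bayart \cite{Bayart} studied how the
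best exponent changes when only the coefficients indexed by a set
$\Lambda\subset\N^m$, the support, are counted. His bounds are expressed
through the combinatorial dimension of Blei \cite{Blei}.

\begin{definition}[\cite{Bayart,Blei}]
A \emph{box} is a product $A=A_1\times\cdots\times A_m$ of finite nonempty
subsets of $\N$, called its \emph{sides}. For nonempty $\Lambda\subset\N^m$,
let $\Lambda(n)$ be the maximum of $|\Lambda\cap A|$ over the boxes whose sides
have at most $n$ elements, and put
\[
 \dim(\Lambda):=\limsup_{n\to\infty}\frac{\log\Lambda(n)}{\log n}.
\]
The dimension $d=\dim(\Lambda)$ is \emph{exact} if $\Lambda(n)=O(n^d)$.
\end{definition}

Four questions left open in \cite{Bayart} were settled by Barbosa, Pellegrino,
Raposo and Teixeira \cite{BPRT}. Their answers are Theorems~\ref{thm:A},
\ref{thm:B} and~\ref{thm:C} below. The purpose of this paper is to derive all
three from one counting argument.

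\subsection{Product summability}

The first problem concerns forms with coefficients $0$ and $1$.

\begin{definition}[\cite{Bayart}, Problem~5.2]
Let $1\le p<\infty$. A set $\Lambda\subset\N^m$ is \emph{$p$-product summable}
if, for some $C$ and all finitely supported sequences $x^{(1)},\dots,x^{(m)}$,
\begin{equation}\label{eq:product}
 \sum_{\bi\in\Lambda}\prod_{j=1}^m|x^{(j)}_{i_j}|
 \le C\prod_{j=1}^m\|x^{(j)}\|_p .
\end{equation}
The supremum of the $p$ for which some infinite set of dimension $d$ has this
property is denoted by $\mathrm{prod}(m,d)$.
\end{definition}

Bayart computed this number when $m/d$ is an integer. The general formula has
two terms.

\begin{maintheorem}[\cite{BPRT}]\label{thm:A}
For all $m\ge2$ and $1\le d\le m$,
\[
 \mathrm{prod}(m,d)=\min\Bigl\{\frac md,\,m-\lceil d\rceil+1\Bigr\}.
\]
\end{maintheorem}

The proof in \cite[Section~2]{BPRT} divides $[1,m]$ into several ranges. It
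uses the discrete H\"older--Brascamp--Lieb theorem, the existence of tight
fusion frames, a rational perturbation of these frames, and three separate
random selections. Here one construction covers every noninteger $d$, and the
integer case needs only the fact that a polynomial of degree less than $d$ is
determined by $d$ values. In both cases the support has exact dimension $d$
and does not depend on $p<\mathrm{prod}(m,d)$.

\subsection{The multilinear invariant}

The second problem allows cancellation. Write $[n]=\{1,\dots,n\}$.

\begin{definition}[\cite{Bayart}, Problem~5.1]\label{def:gamma}
An exponent $p\ge1$ belongs to $\Gamma_{\mathrm{mult}}(m,d)$ if for each
$\eta>0$ there is $C_\eta\ge1$ such that, for each $n$, some form
\[
 T(x^{(1)},\dots,x^{(m)})=\sum_{\bi\in E}\varepsilon_{\bi}\,
 x^{(1)}_{i_1}\cdots x^{(m)}_{i_m},
 \qquad E\subset[n]^m,\quad |E|\ge C_\eta^{-1}n^d,\quad|\varepsilon_{\bi}|=1,
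\]
has norm at most $C_\eta n^\eta$ on complex $\ell_p^n$. The supremum of
$\Gamma_{\mathrm{mult}}(m,d)$ is denoted by $\gamma_{\mathrm{mult}}(m,d)$.
\end{definition}

\begin{maintheorem}[\cite{BPRT}]\label{thm:B}
For all $m\ge2$ and $1\le d\le m$,
\[
 \gamma_{\mathrm{mult}}(m,d)
 =\min\Bigl\{\frac{2m}{d+1},\,m-\lceil d\rceil+1\Bigr\}.
\]
In particular, $\gamma_{\mathrm{mult}}(4,2)=8/3$ is not an integer.
\end{maintheorem}

The upper bound is \cite[Proposition~5.3]{Bayart}. The lower bound is proved in
\cite[Sections~3--6]{BPRT} by a first-moment count, in two regimes, over all
subsets of a random support, followed by a net argument. The range $d>m-2$ is
taken there from \cite{Bayart}. The same scheme gives an anisotropic extension
in \cite{BNRS}, which we do not pursue. Our proof looks only at boxes and
covers every $d$. It gives the norm bound $O((\log n)^{m+1})$ at the critical
exponent itself.

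\subsection{Extremal Hardy--Littlewood supports}

The last problem goes back to the inequalities of
\cite{Littlewood,BH,HL,Praciano}. Over $\K\in\{\mathbb R,\mathbb C\}$, let
$Z_p=\ell_p$ for $p<\infty$ and $Z_\infty=c_0$, with unit vectors $e_i$. For
$\bp\in[1,\infty]^m$ put $\sigma:=\sum_j1/p_j$.

\begin{definition}[\cite{Bayart}]
An exponent $s\ge1$ is \emph{admissible} for $(\Lambda,\bp)$ if there is $C$
such that
\[
 \Bigl(\sum_{\bi\in\Lambda}|T(e_{i_1},\dots,e_{i_m})|^s\Bigr)^{1/s}\le C\|T\|
\]
for all continuous $m$-linear forms $T$ on $Z_{p_1}\times\cdots\times Z_{p_m}$.
The infimum of these exponents is $\mathrm{HL}_\K(\Lambda;\bp)$.
\end{definition}

\begin{maintheorem}[\cite{BPRT}]\label{thm:C}
For all $m\ge2$ and $1\le d\le m$, some infinite set $\Lambda\subset\N^m$ of
exact dimension $d$ satisfies, over both fields and for all $\bp$ with
$\sigma<1$,
\begin{equation}\label{eq:theta}
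 \mathrm{HL}_\K(\Lambda;\bp)^{-1}=\theta:=
 \begin{cases}
  \dfrac{d+1}{2d}-\dfrac\sigma d,&\sigma\le1/2,\\[2mm]
  1-\sigma,&1/2<\sigma<1.
 \end{cases}
\end{equation}
\end{maintheorem}

The bound $\mathrm{HL}_{\mathbb C}\le1/\theta$ is \cite[Theorem~1.1]{Bayart}.
For its sharpness, \cite{BPRT} uses multilinear interpolation and a theorem of
Bayart on random forms. We reuse the forms of Theorem~\ref{thm:B} instead. The
two upper bounds of Bayart just mentioned are quoted in \cite{BPRT}. To keep
this paper self-contained, we prove them in Appendix~\ref{app}.

\subsection{The method and its sources}

In a union bound over the boxes of $[N]^m$, a side with $a$ elements costs
$\log\binom Na$. Long sides are therefore expensive, but the full side $[N]$ is
free. Let $r=m-\lceil d\rceil+1$. At most $r-1$ sides of a box $A$ have more
than $|A|^{1/r}$ elements, and a random set of density $N^{d-m}\le N^{1-r}$ is
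sparse enough to let us replace all of them by $[N]$. This is
Lemma~\ref{lem:completion}. It takes the place of the case analysis in the
earlier proofs of Theorems~\ref{thm:A} and~\ref{thm:B}.

The other ingredients are known. Random sets of prescribed dimension are due to
Blei and K\"orner \cite{BK}. Lemma~\ref{lem:block} is a version of the
discrepancy estimate of Kahn and Szemer\'edi \cite{FKS}; see also \cite{FO,ZZ}.
Lucca and Pesenti \cite{LP} use boxes with one full side to control unbalanced
test vectors for the Euclidean norm of a sparse random tensor. From \cite{BPRT}
we keep the upper bound in Theorem~\ref{thm:A}, the Vandermonde support, the
union of disjoint blocks, the Lorentz-space passage from sets to vectors, and
the choice of signs by an entropy-weighted union bound. Our contribution is the
completion at the threshold $|A|^{1/r}$ and the common proof that results.

\medskip
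\noindent\textbf{Notation.}
We fix $m\ge2$ and $d\in[1,m]$. Logarithms are natural.

\begin{center}
\small
\begin{tabularx}{0.94\textwidth}{@{}lX@{}}
\hline
Symbol & Meaning\\
\hline
$k$, $r$ & $k=\lceil d\rceil$ and $r=m-k+1$\\
$N$, $q$, $L$ & an integer $N\ge8$, the density $q=N^{d-m}$, and $L=1+\log N$\\
$|A|$ & the cardinality $|A_1|\cdots|A_m|$ of a box $A$\\
$T(A)$ & $T(\mathbf 1_{A_1},\dots,\mathbf 1_{A_m})$, the sum of the
coefficients of $T$ over $A$\\
$X\lesssim Y$ & $X\le CY$, where $C$ depends only on $m$, $d$ and any
subscripts\\
\hline
\end{tabularx}
\end{center}

\section{Product summability in every dimension}

\subsection{From boxes to norms}

The following standard lemma reduces all our norm estimates to estimates on
boxes.

\begin{lemma}\label{lem:norm}
\leavevmode
\begin{enumerate}
\item[(a)] Let $p\ge1$ and $0<\alpha<1/p$. If $|\Lambda\cap A|\le K|A|^\alpha$
for every box $A$, then $\Lambda$ is $p$-product summable.
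\item[(b)] Let $T$ be an $m$-linear form on
$\ell_{p_1}^N\times\cdots\times\ell_{p_m}^N$. If
$|T(A)|\le K\prod_j|A_j|^{1/p_j}$ for every box $A\subset[N]^m$, then
$\|T\|\le(4L)^mK$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\ge0$ be in the unit ball of $\ell_p^N$. Order its entries as
$x_1^*\ge\cdots\ge x_N^*$, so that $x_l^*\le l^{-1/p}$, and put $x_{N+1}^*=0$.
Let $E_n$ consist of the first $n$ indices in this order. Then
$x=\sum_n\lambda_n\mathbf 1_{E_n}$ with $\lambda_n=x_n^*-x_{n+1}^*\ge0$, and for
$0\le\alpha\le1$,
\[
 \sum_n\lambda_n|E_n|^\alpha
 \le\sum_n\lambda_n\sum_{l\le n}l^{\alpha-1}
 =\sum_{l=1}^Nl^{\alpha-1}x_l^*
 \le\sum_{l=1}^Nl^{\alpha-1-1/p}.
\]
Any vector of the unit ball is a combination of four such vectors with
unimodular coefficients. By multilinearity, a bound
$|T(A)|\le K\prod_j|A_j|^{\alpha_j}$ on all boxes, with $0\le\alpha_j\le1$,
therefore implies
\[
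 \|T\|\le4^mK\prod_{j=1}^m\sum_{l=1}^Nl^{\alpha_j-1-1/p_j}.
\]
Taking $\alpha_j=1/p_j$ gives (b). For (a), use the form with coefficient array
$\mathbf 1_{\Lambda\cap[N]^m}$; the sums stay bounded as $N\to\infty$.
\end{proof}

\subsection{The upper bound}

We recall the argument of \cite[Section~2.3]{BPRT}.

\begin{proposition}\label{prop:upper}
If a set $\Lambda$ of dimension $d$ is $p$-product summable, then
$p\le\min\{m/d,r\}$.
\end{proposition}

\begin{proof}
For indicator functions, \eqref{eq:product} reads
$|\Lambda\cap A|\le C|A|^{1/p}$. Hence $d\le m/p$. Suppose that $p>r$. Any $M$
points of $\Lambda$ that agree in the first $k-1$ coordinates lie in a box with
$|A|\le M^r$. Thus $M\le CM^{r/p}$, which bounds $M$ by a constant. It follows
that $\Lambda(n)=O(n^{k-1})$, contrary to $d>k-1$.
\end{proof}

\subsection{Integer dimensions}

\begin{lemma}\label{lem:integer}
If $d$ is an integer, there is an infinite set $V\subset\N^m$ of exact
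dimension $d$ with $|V\cap A|\le|A|^{d/m}$ for every box $A$.
\end{lemma}

\begin{proof}
Let $V$ consist of the points $(f(1),\dots,f(m))$, where
$f(x)=u_1+u_2x+\cdots+u_dx^{d-1}$ and $u\in\N^d$. Any $d$ coordinates of such a
point determine $u$. So $|V\cap A|$ is at most the product of the $d$ smallest
numbers $|A_j|$, which is at most $|A|^{d/m}$. In particular $V(n)\le n^d$.
Taking $u\in[n]^d$ shows that $V(m^dn)\ge n^d$.
\end{proof}

\subsection{Random blocks}

Now $d\in[1,m]$ is arbitrary. Define the \emph{entropy} of a box
$A\subset[N]^m$ by
\[
 h(A):=1+\sum_{j=1}^m\log\binom N{|A_j|}.
\]
A side with $a$ elements contributes at most $a\log(eN/a)\le aL$, and the side
$[N]$ contributes nothing. Also $h(A)\lesssim N$, because $\binom Na\le2^N$.
Since $\binom Na\ge N$ for $1\le a<N$, summation over all boxes in $[N]^m$
gives
\begin{equation}\label{eq:union}
 \sum_Ae^{-(m+2)h(A)}
 =e^{-m-2}\Biggl(\sum_{a=1}^N\binom Na^{-m-1}\Biggr)^m
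 \le e^{-m-2}\,2^m<\frac14 .
\end{equation}

\begin{lemma}\label{lem:block}
For each $N\ge8$ there is $H_N\subset[N]^m$ with $|H_N|\ge N^d/2$ such that,
for every box $A\subset[N]^m$ and every $t\ge1$,
\begin{equation}\label{eq:count}
 |H_N\cap A|\le e^2\,tq|A|+\frac{(m+2)h(A)}{1+\log t}.
\end{equation}
\end{lemma}

\begin{proof}
Put each point of $[N]^m$ into $H$ independently with probability $q$. Given
$A$, round the right side of \eqref{eq:count} up to an integer, and choose
$t\ge1$ so that this integer $M$ is least. If \eqref{eq:count} fails for $A$ at
any value of the parameter, then $|H\cap A|\ge M$. Moreover,
\[
 \Pp\{|H\cap A|\ge M\}\le\binom{|A|}Mq^M\le\Bigl(\frac{eq|A|}M\Bigr)^M
 \le(et)^{-M}\le e^{-(m+2)h(A)}.
\]
By \eqref{eq:union}, the probability that some box fails is less than $1/4$.
The variable $|H|$ has mean $N^d$ and variance at most $N^d$, so Chebyshev's
inequality gives $\Pp\{|H|<N^d/2\}\le4N^{-d}\le1/2$. Some outcome avoids both
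events.
\end{proof}

We fix these sets for the rest of the paper. The intervals $I_N:=N^2+[N]$ are
pairwise disjoint. We place a copy of $H_N$ in each cube $I_N^m$ and set
\[
 \Lambda_*:=\bigcup_{N\ge8}\bigl(H_N+(N^2,\dots,N^2)\bigr).
\]

\begin{lemma}\label{lem:dimension}
The set $\Lambda_*$ is infinite and has exact dimension $d$.
\end{lemma}

\begin{proof}
Since $\Lambda_*(N)\ge N^d/2$, it suffices to show that
$\Lambda_*(n)\lesssim n^d$. This is trivial for $d=m$, so let $d<m$. If all
sides of $A\subset[N]^m$ have $n$ elements, then \eqref{eq:count} with
$t=(N/n)^{m-d}$ gives
\[
 |H_N\cap A|\lesssim n^d+n\,\frac{1+\log(N/n)}{1+(m-d)\log(N/n)}\lesssim n^d .
\]
By inclusion, the bound persists when the sides have at most $n$ elements. Now
let $A\subset\N^m$ be any box with sides of at most $n$ elements, and put
$n_N=\max_j|A_j\cap I_N|$. Then $\sum_Nn_N\le mn$, and so
$|\Lambda_*\cap A|\lesssim\sum_Nn_N^d\le(mn)^d$.
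\end{proof}

\subsection{Completing the long sides}

The next lemma is the point of the paper.

\begin{lemma}\label{lem:completion}
Let $A\subset[N]^m$ be a box and put $S=|A|^{1/r}$. Let $\widehat A\supset A$
be the box obtained by replacing every side with more than $S$ elements by
$[N]$. Then $h(\widehat A)\lesssim SL$, and
\[
 \widehat A=A\qquad\text{or}\qquad q|\widehat A|\le N^{d-k}S .
\]
\end{lemma}

\begin{proof}
Each side of $\widehat A$ is $[N]$ or has at most $S$ elements, which gives the
entropy bound. Suppose that $u\ge1$ sides are replaced. Then $1\le S<N$ and
$S^u<|A|=S^r$, so $u\le r-1$. The sizes of the other sides have product at most
$S^{r-u}$. Hence
\[
 |\widehat A|\le N^uS^{r-u}\le N^{r-1}S .
\]
Finally, $qN^{r-1}=N^{d-k}$.
\end{proof}

\subsection{The product exponent}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The upper bound is Proposition~\ref{prop:upper}. Every set is $1$-product
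summable, so $\mathrm{prod}(m,d)\ge1$ by Lemma~\ref{lem:dimension}. It remains
to find a $p$-product summable set of dimension $d$ when
$1\le p<\min\{m/d,r\}$. For integer $d$, Lemmas~\ref{lem:integer}
and~\ref{lem:norm}(a) provide one. For $d<k$ we show that $\Lambda_*$ works.
Choose $0<\delta\le k-d$ so small that
\[
 \alpha:=\max\Bigl\{\frac{d+\delta}m,\frac1r\Bigr\}<\frac1p .
\]

\proofstep{1}{One block}
Let $A\subset[N]^m$ be a box. Apply \eqref{eq:count} to $\widehat A$ with
$t=N^\delta$. By Lemma~\ref{lem:completion},
\[
 |H_N\cap A|\le|H_N\cap\widehat A|
 \lesssim N^{d+\delta-m}|A|+N^{d+\delta-k}S+\frac{SL}{1+\delta\log N}.
\]
We have $d+\delta\le k\le m$, $\delta<1$ and $N\ge|A|^{1/m}$. The three terms
are thus at most $|A|^{(d+\delta)/m}$, $S$ and $S/\delta$, respectively.
Therefore $|H_N\cap A|\lesssim_\delta|A|^\alpha$.

\proofstep{2}{All blocks}
Let $A\subset\N^m$ be any box. By Step~1, H\"older's inequality and
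$m\alpha\ge1$,
\[
 |\Lambda_*\cap A|\lesssim_\delta\sum_N\prod_{j=1}^m|A_j\cap I_N|^\alpha
 \le\prod_{j=1}^m\Bigl(\sum_N|A_j\cap I_N|^{m\alpha}\Bigr)^{1/m}
 \le|A|^\alpha .
\]
By Lemma~\ref{lem:norm}(a), $\Lambda_*$ is $p$-product summable.
\end{proof}

\section{Random signs and the multilinear invariant}

In view of Lemma~\ref{lem:norm}, the signs only need to have small sums over
boxes.

\begin{lemma}\label{lem:signs}
There are signs $\varepsilon_{\bi}=\pm1$ such that the form
\[
 T_N(x^{(1)},\dots,x^{(m)}):=\sum_{\bi\in H_N}\varepsilon_{\bi}\,
 x^{(1)}_{i_1}\cdots x^{(m)}_{i_m}
\]
satisfies, for every box $A\subset[N]^m$,
\begin{equation}\label{eq:signs}
 |T_N(A)|^2\le2(m+2)\,h(A)\,|H_N\cap A| .
\end{equation}
\end{lemma}

\begin{proof}
By Hoeffding's inequality \cite{Hoeffding}, a sum of $M$ independent uniform
signs exceeds $\sqrt{2\lambda M}$ in modulus with probability at most
$2e^{-\lambda}$. Random signs therefore violate \eqref{eq:signs} on a given box
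with probability at most $2e^{-(m+2)h(A)}$. By \eqref{eq:union}, these
probabilities sum to less than $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $\gamma=\min\{2m/(d+1),r\}\ge1$. Bayart's bound,
Proposition~\ref{prop:Bayart}(a), gives $\gamma_{\mathrm{mult}}(m,d)\le\gamma$.
For the converse, we claim that every box $A\subset[N]^m$ satisfies
\begin{equation}\label{eq:gamma-box}
 |T_N(A)|\lesssim L\,|A|^{1/\gamma}.
\end{equation}
If $d>m-1$, then $\gamma=1$ and the claim is trivial. Let $d\le m-1$. We use
Lemma~\ref{lem:completion} together with \eqref{eq:count} for $t=1$. If
$\widehat A\ne A$, no cancellation is needed:
\[
 |T_N(A)|\le|H_N\cap\widehat A|\lesssim q|\widehat A|+h(\widehat A)
 \lesssim SL=L\,|A|^{1/r}.
\]
If $\widehat A=A$, then $h(A)\lesssim\min\{N,SL\}$, and \eqref{eq:signs} gives
\[
 |T_N(A)|^2\lesssim h(A)\,q|A|+h(A)^2
 \lesssim N^{d+1-m}|A|+S^2L^2
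 \le|A|^{(d+1)/m}+L^2|A|^{2/r}.
\]
The last inequality uses $d+1\le m$ and $N\ge|A|^{1/m}$. This proves
\eqref{eq:gamma-box}.

By Lemma~\ref{lem:norm}(b), $\|T_N\|\lesssim L^{m+1}$ on $\ell_\gamma^N$, and
$T_N$ has at least $N^d/2$ nonzero coefficients, all equal to $\pm1$. The cases
$n<8$ of Definition~\ref{def:gamma} are covered by a single monomial and
$C_\eta\ge8^m$. Hence $\gamma\in\Gamma_{\mathrm{mult}}(m,d)$.
\end{proof}

\section{Proof of Theorem~C}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take $\Lambda=\Lambda_*$, which has exact dimension $d$ by
Lemma~\ref{lem:dimension}. Bayart's bound, Proposition~\ref{prop:Bayart}(b),
gives $\mathrm{HL}_\K(\Lambda_*;\bp)\le1/\theta$. Let $s$ be admissible over
$\K$; we must show that $1/s\le\theta$. The test forms below have real
coefficients, and their norm bounds hold over both fields.

\proofstep{1}{The case $\sigma\le1/2$}
Let $A\subset[N]^m$ be a box and put $a=\min_j|A_j|$. Keep one shortest side
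and replace all the others by $[N]$. For the resulting box, \eqref{eq:count}
with $t=1$ gives
\[
 |H_N\cap A|\lesssim N^{d-1}a+aL\lesssim LN^{d-1}a .
\]
Since $\sigma\le1/2$, we have
$(a/N)^{1/2}\le(a/N)^\sigma\le\prod_j(|A_j|/N)^{1/p_j}$. So \eqref{eq:signs}
and $h(A)\lesssim N$ yield
\[
 |T_N(A)|\lesssim LN^{(d+1)/2}(a/N)^{1/2}
 \le LN^{(d+1)/2-\sigma}\prod_{j=1}^m|A_j|^{1/p_j}.
\]
By Lemma~\ref{lem:norm}(b), $\|T_N\|\lesssim L^{m+1}N^{d\theta}$ on
$\ell_{p_1}^N\times\cdots\times\ell_{p_m}^N$. Shifting the indices to $I_N$
gives a form on $Z_{p_1}\times\cdots\times Z_{p_m}$ with the same norm and with
at least $N^d/2$ unimodular coefficients on $\Lambda_*$. Admissibility implies
$N^{d/s}=O(L^{m+1}N^{d\theta})$ as $N\to\infty$, so $1/s\le\theta$.

\proofstep{2}{The case $1/2<\sigma<1$}
Form $E\subset\Lambda_*$ by taking one point from each of $n$ different blocks.
Any two points of $E$ differ in every coordinate. By H\"older's inequality, the
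form $\sum_{\bi\in E}x^{(1)}_{i_1}\cdots x^{(m)}_{i_m}$ has norm at most
$n^{1-\sigma}$. Thus $n^{1/s}=O(n^{1-\sigma})$, and again $1/s\le\theta$.
\end{proof}

\appendix

\section{Bayart's upper bounds}\label{app}

The following results are Proposition~5.3 and a consequence of Theorem~1.1 of
\cite{Bayart}, where the scalars are complex. The proof below covers both
fields.

\begin{proposition}[Bayart]\label{prop:Bayart}
\leavevmode
\begin{enumerate}
\item[(a)] $\gamma_{\mathrm{mult}}(m,d)\le\min\{2m/(d+1),r\}$.
\item[(b)] If $\Lambda$ has exact dimension $d$ and $\sigma<1$, then
$\mathrm{HL}_\K(\Lambda;\bp)\le1/\theta$, with $\theta$ as in \eqref{eq:theta}.
\end{enumerate}
\end{proposition}

We use the classical mixed-norm consequence of Khintchine's inequality
\cite{Littlewood,BH}. For $m\ge1$, every finitely supported array
$(b_{\bi})_{\bi\in\N^m}$ in $\K$ and every $j\in[m]$,
\begin{equation}\label{eq:mixed}
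 \sum_i\Bigl(\sum_{\bi:\,i_j=i}|b_{\bi}|^2\Bigr)^{1/2}
 \le C_m\sup_{\|x^{(1)}\|_\infty,\dots,\|x^{(m)}\|_\infty\le1}
 \Bigl|\sum_{\bi}b_{\bi}\,x^{(1)}_{i_1}\cdots x^{(m)}_{i_m}\Bigr| .
\end{equation}
In the next lemma $m=1$ is allowed, and $\bp\in[1,\infty]^m$ is arbitrary.

\begin{lemma}\label{lem:test}
Let $T$ be a continuous $m$-linear form on $Z_{p_1}\times\cdots\times Z_{p_m}$
whose coefficients have modulus at least $1$ on a finite set $F$ of $M\ge1$
points.
\begin{enumerate}
\item[(i)] If $\sigma\ge1/2$, then $\|T\|\gtrsim M^{1-\sigma}$.
\item[(ii)] If $\sigma\ge1/2$ and $F\subset[n]^m$, then
$\|T\|\gtrsim M^{1/2}n^{1/2-\sigma}$.
\item[(iii)] If $\sigma\le1/2$ and $F(n)\le Kn^d$ for all $n$, then
$\|T\|\gtrsim_KM^\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta_j(i)$ be the size of the fiber $\{\bi\in F:i_j=i\}$, and put
$D(\bi)=\min_j\Delta_j(i_j)$. Set $w_j(i)=(\Delta_j(i)/M)^{1/p_j}$ if
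$\Delta_j(i)>0$, and $w_j(i)=0$ otherwise. Each $w_j$ is a unit vector of
$Z_{p_j}$. Hence, for $b_{\bi}=T(e_{i_1},\dots,e_{i_m})\prod_jw_j(i_j)$, the
supremum in \eqref{eq:mixed} is at most $\|T\|$. The Cauchy--Schwarz inequality
on each fiber then gives
$\sum_{\bi\in F}|b_{\bi}|\Delta_j(i_j)^{-1/2}\lesssim\|T\|$. Summing over $j$
and using $|b_{\bi}|\ge(D(\bi)/M)^\sigma$ on $F$, we get
\begin{equation}\label{eq:test}
 \|T\|\gtrsim M^{-\sigma}\sum_{\bi\in F}D(\bi)^{\sigma-1/2}.
\end{equation}
Since $D\ge1$ on $F$, this proves (i).

In (ii) there are at most $mn$ nonempty fibers. Those of size at most $M/(2mn)$
cover at most half of $F$. On the rest of $F$ we have $D>M/(2mn)$, and
\eqref{eq:test} gives the claim.

In (iii) put $a=(M/(2K))^{1/d}$. For each $j$, at most $a$ values of $i$ have
$\Delta_j(i)>M/a$. So at most $Ka^d=M/2$ points of $F$ have $D>M/a$. Keeping
only the other points in \eqref{eq:test} gives
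$\|T\|\gtrsim M^{1/2}a^{1/2-\sigma}\gtrsim_KM^\theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Bayart}]
(a) Let $p\in\Gamma_{\mathrm{mult}}(m,d)$. All exponents in $[1,p]$ then belong
to $\Gamma_{\mathrm{mult}}(m,d)$ too. If $p>2m/(d+1)$, we may thus assume
$p\le2m$. Part (ii), applied to the forms of Definition~\ref{def:gamma}, gives
$n^{(d+1)/2-m/p}=O(n^\eta)$ for every $\eta>0$, which is false.

If $p>r$, we may assume $p\le2r$. By pigeonholing, the first $k-1$ arguments of
each of these forms can be fixed at basis vectors so that the remaining
$r$-linear form has at least $C_\eta^{-1}n^{d-k+1}$ unimodular coefficients.
This does not increase the norm. Part (i) gives
$n^{(d-k+1)(1-r/p)}=O(n^\eta)$ for every $\eta>0$, which is again false.

(b) Apply (i) or (iii) to $T/\lambda$, where $\lambda>0$. It follows that
$O((\|T\|/\lambda)^{1/\theta})$ coefficients of $T$ on $\Lambda$ have modulus at
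least $\lambda$, with a constant independent of $T$ and $\lambda$. The $M$th
largest modulus is therefore $O(M^{-\theta}\|T\|)$, and every $s>1/\theta$ is
admissible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BNRS}
A.~Barbosa, D.~N\'u\~nez-Alarc\'on, A.~Raposo and J.~Santos,
\emph{Sparse Kahane--Salem--Zygmund forms and weighted Hardy--Littlewood
inequalities across the critical endpoint}, arXiv:2610.01500 (2026).

\bibitem{BPRT}
A.~Barbosa, D.~Pellegrino, A.~Raposo and E.~Teixeira,
\emph{Sharp summability on supports of prescribed combinatorial dimension},
arXiv:2609.06847 (2026).

\bibitem{Bayart}
F.~Bayart, \emph{Summability of the coefficients of a multilinear form},
J. Eur. Math. Soc. \textbf{24} (2022), 1161--1188.

\bibitem{Blei}
R.~Blei, \emph{Analysis in Integer and Fractional Dimensions},
Cambridge University Press, 2001.

\bibitem{BK}
R.~Blei and T.~W.~K\"orner, \emph{Combinatorial dimension and random sets},
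Israel J. Math. \textbf{47} (1984), 65--74.

\bibitem{BH}
H.~F.~Bohnenblust and E.~Hille, \emph{On the absolute convergence of Dirichlet
series}, Ann. of Math. \textbf{32} (1931), 600--622.

\bibitem{FO}
U.~Feige and E.~Ofek, \emph{Spectral techniques applied to sparse random
graphs}, Random Structures Algorithms \textbf{27} (2005), 251--275.

\bibitem{FKS}
J.~Friedman, J.~Kahn and E.~Szemer\'edi, \emph{On the second eigenvalue in
random regular graphs}, Proc. 21st ACM Symposium on Theory of Computing (1989),
587--598.

\bibitem{HL}
G.~H.~Hardy and J.~E.~Littlewood, \emph{Bilinear forms bounded in space
$[p,q]$}, Quart. J. Math. \textbf{5} (1934), 241--254.

\bibitem{Hoeffding}
W.~Hoeffding, \emph{Probability inequalities for sums of bounded random
variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{Littlewood}
J.~E.~Littlewood, \emph{On bounded bilinear forms in an infinite number of
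variables}, Quart. J. Math. \textbf{1} (1930), 164--174.

\bibitem{LP}
K.~Lucca and L.~Pesenti, \emph{Norm bounds for sparse random tensors and
spectral gap of random hypergraphs}, arXiv:2607.07308 (2026).

\bibitem{Praciano}
T.~Praciano-Pereira, \emph{On bounded multilinear forms on a class of $\ell^p$
spaces}, J. Math. Anal. Appl. \textbf{81} (1981), 561--568.

\bibitem{ZZ}
Z.~Zhou and Y.~Zhu, \emph{Sparse random tensors: concentration, regularization
and applications}, Electron. J. Stat. \textbf{15} (2021), 2483--2516.

\end{thebibliography}

\end{document}
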